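\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tw}{\mathbf{t}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Mapping class groups of simply connected closed 5-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Torelli group of every simply connected closed 5-manifold $M$, with no assumption on $w_2(M)$ or on torsion. It is equivariantly isomorphic to the 6-dimensional bordism group of the normal 2-type of $M$, which we write as an explicit sum of cyclic groups. For spin $M$ we give a presentation by Dehn twists. Whenever $W_3(M)=0$ we also decide whether the mapping class group splits over its action on homology. For spin $M$ it does so if and only if $H_2(M)$ has no 2-torsion.
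\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All manifolds in this paper are smooth and oriented, and $M$ denotes a simply connected closed 5-manifold. Its \emph{mapping class group} is $\MCG(M)=\pi_0\mathrm{Diff}^+(M)$, and its \emph{Torelli group} $\I(M)$ is the kernel of the action of $\MCG(M)$ on homology. We write $\MCG(M,D)$ and $\I(M,D)$ for the versions in which an embedded 5-disc $D$ is fixed pointwise.

Put $H=H_2(M)$ and regard $w=w_2(M)$ as a homomorphism $H\to\Z/2$. Let $G_M$ be the group of automorphisms of $H$ preserving $w$ and the linking form. Smale and Barden classified the manifolds $M$ \cite{Sma62,Bar65}, and Barden showed that every element of $G_M$ is induced by an orientation preserving diffeomorphism \cite[Theorem 2.2]{Bar65}. So there is an exact sequence
\begin{equation}\label{ext}
1\to\I(M)\to\MCG(M)\to G_M\to1 .
\end{equation}
Jin \cite{Jin26} recently proved that $\I(M)\cong\Omega_6^{\Spin}(K(H,2))$ if $M$ is spin and $H$ has no 2-torsion. When $H$ also has no 3-torsion, Jin computed this group and the action of $G_M$ on it. We remove all three hypotheses, and we show that 2-torsion changes the nature of the extension \eqref{ext}.

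\subsection{The results}

Let $B(H,w)$ be the homotopy pullback of
\[B\SO\xrightarrow{w_2}K(\Z/2,2)\xleftarrow{w}K(H,2).\]
The fibration $B(H,w)\to B\SO$ is the normal 2-type of $M$. We denote its bordism groups by $\Omega_*(H,w)$, so that $\Omega_*(H,0)=\Omega^{\Spin}_*(K(H,2))$. The group $G_M$ acts on them through its action on $K(H,2)$. As in \cite{Jin26}, this is called the \emph{standard action}.

If $M$ is spin, each $a\in H$ is represented by an orientation preserving embedding of $S^2\times D^3$. The \emph{Dehn twist} $\tw_a\in\I(M)$ is given by $(x,y)\mapsto(\theta(y)x,y)$ on its image and by the identity elsewhere. Here $\theta:(D^3,\partial)\to(\SO(3),1)$ represents a fixed generator of $\pi_3(\SO(3))$.

\begin{Thm}\label{thm:1}
Let $M$ be any simply connected closed 5-manifold.
\begin{itemize}
\item[(1)] Taking mapping tori defines an isomorphism $\rho:\I(M)\to\Omega_6(H,w)$.
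\item[(2)] Under $\rho$, the conjugation action of $G_M$ on $\I(M)$ is the standard action.
\item[(3)] The forgetful map $\MCG(M,D)\to\MCG(M)$ is an isomorphism.
\item[(4)] If $M$ is spin, $\I(M)$ is the abelian group with generators $\tw_a$, $a\in H$, and relations
\begin{equation}\label{rel}
\tw_0=0,\qquad \tw_{-a}=-\tw_a,\qquad \sum_{S\subset\{1,2,3,4\}}(-1)^{|S|}\,\tw_{a_S}=0
\end{equation}
for $a,a_1,\dots,a_4\in H$, where $a_S=\sum_{i\in S}a_i$.
\end{itemize}
\end{Thm}

To state the isomorphism type, write $(k,l)$ for the greatest common divisor, let $\Z/0=\Z$, and put
\[k'=\frac{k}{(k,2)},\qquad k''=k\cdot(k,2),\qquad A(k)=\Z/\bigl(k\cdot(k,3)\bigr)\oplus\Z\big/\tfrac{k}{(k,6)} .\]
If $w=0$, write $H=\bigoplus_i\Z/k_i$. If $w\ne0$, write $H=\Z/2n\oplus\bigoplus_i\Z/k_i$, where $n\in\{0,1,2,4,8,\dots\}$ and $w$ is nonzero on the first summand only. In both cases each $k_i$ is a prime power or $0$. We order the summands so that, for $i<j$, either $k_i$ divides $k_j$ or the two are coprime.

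\begin{Thm}\label{thm:2}
The group $\I(M)\cong\Omega_6(H,w)$ is a direct sum with one term for each set of at most three indices $i$. If $k,l,m$ denote the corresponding numbers $k_i$ in order, the terms are as follows.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & w=0 & w\neq0\\ \hline
\emptyset & 0 & \Z/n\oplus\Z/n'\\
k\ \mathrm{odd} & A(k) & A(k)\oplus(\Z/(k,n))^2\\
k\ \mathrm{even\ or}\ 0 & A(k) & (\Z/k)^2\oplus\Z/(k,n)\oplus\Z/(k',n')\\
k,l & \Z/(k'',l)\oplus\Z/(k',l') & \Z/(k'',l)\oplus\Z/(k,l'')\oplus\Z/(k',l',n)\\
k,l,m & \Z/(k,l,m) & \Z/(k,l,m)
\end{array}\]
\end{Thm}

We turn to the extension problem. The class $W_3(M)$ is zero exactly when $w$ vanishes on the torsion of $H$. This is the case if $M$ is spin, and also if $H$ has no 2-torsion.

\begin{Thm}\label{thm:3}
Suppose $W_3(M)=0$. Then \eqref{ext} splits if and only if one of the following holds:
\begin{itemize}
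\item[(a)] $H$ has no 2-torsion;
\item[(b)] $M$ is not spin, and $H\cong\Z\oplus(\Z/2)^2\oplus T$ with $T$ finite of odd order.
\end{itemize}
\end{Thm}

Let $N_k$ be the simply connected closed spin 5-manifold with $H_2(N_k)\cong(\Z/k)^2$.

\begin{Cor}\label{cor:examples}\leavevmode
\begin{itemize}
\item[(1)] The group $\I(M)$ is trivial only for $S^5$ and the Wu manifold $\mathrm{SU}(3)/\SO(3)$. Both have trivial mapping class group.
\item[(2)] The nontrivial $S^3$-bundle over $S^2$ has mapping class group $\Z^2\rtimes\Z/2$, where $\Z/2$ acts by $-1$.
\item[(3)] $\MCG(N_2)\cong\SL_2(\Z/4)$.
\end{itemize}
\end{Cor}

\begin{Rmk}
These results relate to earlier work as follows.
\begin{itemize}
\item[(1)] For spin $M$ without 2-torsion, parts (1) and (3) of Theorem \ref{thm:1} and generation by Dehn twists are due to Jin \cite{Jin26}. So are part (2) and the determination of the isomorphism type when there is also no 3-torsion, and the splitting of \eqref{ext} for $\#^g(S^2\times S^3)$.
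\item[(2)] To our knowledge, the computation of $\I(M)$ was posed as a problem, and the bordism answer conjectured, in the Manifold Atlas project (see \cite{Cro11}). An unpublished computation by Fang in the absence of 2- and 3-torsion is reported there. We have not seen it.
\item[(3)] Zhubr \cite{Zhu00} determined the groups $\Omega_6(H,w)$ in terms of invariants when classifying simply connected 6-manifolds. We derive the description we need directly from the torsion-free case, which is due to Wall and Jupp \cite{Wal66,Jup73}.
\item[(4)] The relations \eqref{rel} give $\tw_{3a}=4\tw_{2a}-5\tw_a$. Hence $\tw_{2a}-8\tw_a=-9\tw_a=0$ if $3a=0$. This disagrees with the remark on $H=(\Z/3)^2$ in \cite[Section 8]{Jin26}, on which the theorems of that paper do not depend.
\end{itemize}
\end{Rmk}

\begin{Rmk}
Theorem \ref{thm:model} describes the extension \eqref{ext} in bordism terms for every $M$, but we do not obtain a splitting criterion when $W_3(M)\ne0$. Both behaviours occur in that case. The extension splits for the Wu manifold, and it never splits if $N_2\#N_2$ is a connected summand (Proposition \ref{prop:twice}).
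\end{Rmk}

\subsection{The methods}

The idea of detecting isotopy classes by the bordism classes of mapping tori, using modified surgery \cite{Kre99}, comes from Kreck--Su \cite{KS25} and Jin \cite{Jin26}. We add three ingredients.

First, a free presentation of $H$ yields a presentation of $\Omega_6(H,w)$. This handles all primes and all $w$ at once. It also lets us show that $M\times S^1$ bounds for either spin structure on the circle, so that $\rho$ is well defined in the presence of 2-torsion.

Second, we keep the mapping cylinder of a diffeomorphism instead of closing it up. This identifies all of $\MCG(M)$ with a group of bordisms, and shows that \eqref{ext} is determined by the bordism class of $M$.

Third, this invariance allows us to replace $N_k$ by the product of a lens space and a torus, on which a transvection has an evident lift. For even $k$ the $k$-th power of this lift is detected by the Kervaire quadratic form.

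\subsection{Structure of the paper}

Section \ref{sec:2} computes the bordism groups and Section \ref{sec:3} defines $\rho$. The proofs of Theorems \ref{thm:1} and \ref{thm:2} are completed in Section \ref{sec:4}. Section \ref{sec:5} proves Theorem \ref{thm:3} and Corollary \ref{cor:examples}.

\section{The twisted spin bordism groups of Eilenberg--MacLane spaces}\label{sec:2}

In this section $(H,w)$ is any \emph{pair} consisting of a finitely generated abelian group and a homomorphism to $\Z/2$. Morphisms of pairs are homomorphisms over $\Z/2$. We take for $K(H,q)$ the topological abelian group of reduced $H$-linear combinations of points of $S^q$, so that $B(H,w)$ is a functor of the pair.

A normal $B(H,w)$-structure on a manifold $X$ will simply be called a \emph{structure}. It has a \emph{class} $\xi\in H^2(X;H)$ with $w_*\xi=w_2(X)$. By obstruction theory every such $\xi$ occurs. The group $H^1(X;\Z/2)/w_*H^1(X;H)$ acts transitively on the homotopy classes of structures with class $\xi$. In particular, on a simply connected manifold the class determines the structure.

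The space $B(H,w)$ is simply connected with $\pi_2=H$ and $\pi_3=0$. By \cite[Corollary 1]{Kre99}, a compact 6-manifold with a structure is bordant, relative to its boundary, to a simply connected one whose class is an isomorphism $H_2\to H$.

\subsection{Free abelian groups}

Let $F$ be free and put $F^*=H^2(K(F,2))$. An element of $\Omega_6(F,w)$ defines a symmetric trilinear form $xyz$ and a linear form $px$ on $F^*$. They are obtained by evaluating $x\cup y\cup z$ and $p_1\cup x$ on the fundamental class.

\begin{Lem}[Wall, Jupp]\label{lem:WJ}
These two forms determine the element of $\Omega_6(F,w)$. Two integral forms occur if and only if $v^3\equiv pv \pmod{48}$ for all $v\in F^*$ reducing to $w$.
\end{Lem}

\begin{proof}
Each element has a simply connected representative with $H_2=F$, and hence with torsion-free homology. By \cite{Wal66,Jup73}, such smooth 6-manifolds are classified by $b_3$, $w_2$ and the two forms, and the congruence is the only restriction on the forms. If both forms vanish, the manifold is therefore a connected sum of copies of $S^3\times S^3$ and linear $S^4$-bundles over $S^2$. It bounds a simply connected manifold with the same $H_2$, over which the structure extends.
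\end{proof}

If $w=0$, choose a basis $\{x_i\}$ of $F^*$ and put $c=0$. If $w\ne0$, choose a basis $\{c\}\cup\{x_i\}$ with $c$ reducing to $w$. Define
\[J_0=\frac{c^3-pc}{48},\qquad J(x)=\frac{3c^2x+6cx^2+4x^3-px}{24},\qquad P(x,y)=\frac{cxy+x^2y+xy^2}{2}.\]
For $v=c+2x$ we have $(v^3-pv)/48=J_0+J(x)$. Moreover
\begin{equation}\label{identities}
\begin{gathered}
J(x+y)=J(x)+J(y)+P(x,y),\qquad P(x,kz)=kP(x,z)+\tbinom k2xz^2,\\
J(kz)=kJ(z)+\tbinom k2\tfrac{cz^2}{2}+\tbinom{k+1}3z^3 .
\end{gathered}
\end{equation}
We claim that the following numbers are coordinates identifying $\Omega_6(F,w)$ with a standard lattice $\Z^r$. They are arranged in \emph{blocks} indexed by sets of at most three of the $x_i$.
\begin{equation}\label{coords}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\text{block}& w=0 & w\ne0\\ \hline
\emptyset & \text{none} & c^3/2,\ J_0\\
\{x\} & x^3,\ J(x) & x^3,\ cx^2/2,\ c^2x,\ J(x)\\
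\{x,y\} & x^2y,\ P(x,y) & x^2y,\ xy^2,\ P(x,y)\\
\{x,y,z\} & xyz & xyz
\end{array}
\end{equation}
Indeed, the congruence says that $J_0$ and all $J(x)$ are integers. Then so are $P(x,y)$ and $cx^2/2=J(x)+J(-x)$, for all $x,y\in F^*$. Conversely, suppose the listed numbers are integers. Then both forms are integral, and the bilinear form $2P \bmod 2$ vanishes on pairs of basis vectors. Since $J(c)=c^3/2+2J_0$, all $J(x)$ are integers by \eqref{identities}.

\begin{Lem}\label{lem:five}
If $F$ is free, then $\Omega_5(F,w)=0$.
\end{Lem}

\begin{proof}
Use the spectral sequence $H_s(K(F,2);\Omega_t^{\Spin})\Rightarrow\Omega_{s+t}(F,w)$. On the rows $t=0,1$ the differential $d^2$ is dual to $\Sq^2+w$, preceded by reduction mod 2 when $t=0$ \cite{Tei93}. The only term of total degree 5 is $H_4(K(F,2);\Z/2)$. So it suffices to show that $\Sq^2+w$ is exact on $H^*(K(F,2);\Z/2)$ in degree 4.

This complex is a tensor product of complexes $\F_2[x]$ with $x^j\mapsto jx^{j+1}$ and, if $w\ne0$, one complex $\F_2[c]$ with $c^j\mapsto(j+1)c^{j+1}$. None of them has cohomology in positive degrees.
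\end{proof}

\subsection{Computation of $\Omega_6(H,w)$}

Choose an exact sequence $0\to R\to F\to H\to0$ with $F$ finitely generated and free. We also write $w$ for its pullback to $F$, and for the extension of this by zero to $F\oplus R^s$.

\begin{Prop}\label{prop:coeq}
Let $d_0,d_1:F\oplus R\to F$ be given by $d_0(a,r)=a+r$ and $d_1(a,r)=a$. Then the sequence
\[\Omega_6(F\oplus R,w)\xrightarrow{d_{0*}-d_{1*}}\Omega_6(F,w)\to\Omega_6(H,w)\to0\]
is exact.
\end{Prop}

\begin{proof}
Put $K=K(R,2)$. The map $B(F,w)\to B(H,w)$ is a principal $K$-fibration over $B\SO$. So $B(H,w)$ is equivalent to the realization of the bar construction, whose space of $s$-simplices is $B(F,w)\times K^s=B(F\oplus R^s,w)$.

The skeletal filtration gives a spectral sequence converging to $\Omega_*(H,w)$. Here $E^1_{0,t}=\Omega_t(F,w)$, and for $s>0$ the group $E^1_{s,t}$ is the $t$-th reduced $B(F,w)$-bordism group of $K^{\wedge s}$. Thus $E^1_{s,t}=0$ for $t<2s$, and $E^1_{2,4}=R\otimes R$. Also $E^1_{s,5}=0$, since it is a summand of $\Omega_5(F\oplus R^s,w)$. It remains to show that $d^1$ is injective on $E^1_{2,4}$.

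The element $r\otimes r'$ is represented by $S^2\times S^2$. The three face maps send $(a,r,r')$ to $(a+r,r')$, $(a,r+r')$ and $(a,r)$. Only the first contributes to the K\"unneth component $F\otimes R$ of $H_4(K(F\oplus R,2))$, and it contributes $r\otimes r'$. As $R\otimes R\to F\otimes R$ is injective, so is $d^1$.
\end{proof}

The manifold $\CP^3$ defines an element of $\Omega_6(\Z,0)$ with $x^3=1$ and $px=4$. For $a\in H$, let $\gen a\in\Omega_6(H,0)$ be its image under the map $\Z\to H$ sending $1$ to $a$.

\begin{Prop}\label{prop:presentation}
The group $\Omega_6(H,0)$ is generated by the elements $\gen a$. The relations \eqref{rel}, with $\gen a$ in place of $\tw_a$, are defining relations.
\end{Prop}

\begin{proof}
Let $C(H)$ be the abelian group with this presentation. Consider first a free group $F$ with basis $\{e_i\}$. The forms of $\gen a$ are $x(a)y(a)z(a)$ and $4x(a)$, which are odd polynomials in $a$ of degree at most 3. So there is a natural map $C(F)\to\Omega_6(F,0)$.

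The group $C(F)$ is generated by the symbols of $e_i$, $2e_i$, $e_i\pm e_j$ and $e_i+e_j+e_l$, where $i<j<l$. To see this, divide by these symbols and consider the tautological function from $F$ to the quotient. Its fourth differences vanish, so it is a combination of products of binomial coefficients of total degree at most 3. It vanishes on each axis, because it vanishes at $-1,0,1,2$. It then vanishes on each coordinate plane, because it vanishes at $(1,1)$, $(1,-1)$ and $(-1,1)$. The remaining coefficients are its values at $e_i+e_j+e_l$, so it is zero.

The coordinates \eqref{coords} of these generators form a block triangular square matrix. Its diagonal blocks are $\left(\begin{smallmatrix}1&0\\8&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&1\\-1&0\end{smallmatrix}\right)$ and $(1)$. Hence the generators map to a basis, and $C(F)\cong\Omega_6(F,0)$.

In general $C(H)$ is the cokernel of $d_{0*}-d_{1*}:C(F\oplus R)\to C(F)$, so Proposition \ref{prop:coeq} finishes the proof.
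\end{proof}

\begin{Prop}\label{prop:table}
The group $\Omega_6(H,w)$ is the direct sum described in Theorem \ref{thm:2}.
\end{Prop}

\begin{proof}
Let $F$ be free on generators of the cyclic summands of $H$. By a telescoping sum, the relations in Proposition \ref{prop:coeq} can be imposed for one basis vector of $R$ at a time. For such a vector, $d_0$ induces the substitution $x_i\mapsto x_i+k_iz$ or $c\mapsto c+2nz$, where $z$ is a new variable.

Expand the resulting change of each coordinate of $\Omega_6(F,w)$ in the coordinates of $\Omega_6(F\oplus\Z,w)$, using \eqref{identities}. The coefficients of each coordinate of $\Omega_6(F\oplus\Z,w)$ give one relation. The expansions from different blocks involve different coordinates, so the cokernel is a direct sum over the blocks. In each block we use Greek letters for the basis dual to the coordinates.

\emph{The empty block.} Here $w\ne0$. The changes are $3n\,c^2z+12n^2(cz^2/2)+4n^3z^3$ and $J(nz)$. The relations are
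\[3n\alpha=n\beta=12n^2\alpha+\tbinom n2\beta=4n^3\alpha+\tbinom{n+1}3\beta=0 .\]
As $n$ is $0$ or a power of 2, they are equivalent to $n\alpha=n'\beta=0$.

\emph{The block $\{x\}$.} Let $\alpha,\delta$ be dual to $x^3,J(x)$. If $w\ne0$, let $\beta,\gamma$ be dual to $cx^2/2,c^2x$. For $w=0$ the substitution $x\mapsto x+kz$ gives
\[k\delta=6k\alpha=k^3\alpha+\tbinom{k+1}3\delta=\tbinom k2(6\alpha+\delta)=0 .\]
For $w\ne0$ it gives
\[k\gamma=k\delta=2k\beta=3k\alpha-k\beta=0,\]
\[k^2\beta+\tbinom k2\delta=k^3\alpha+\tbinom{k+1}3\delta=3k^2\alpha-k\beta+\tbinom k2\delta=0 .\]
Treating powers of 2, powers of 3 and other prime powers separately, these reduce to
\[k\cdot(k,3)\,\alpha=\tfrac{k}{(k,6)}\,\delta=0,\qquad\text{and also}\quad k\beta=k\gamma=0\ \text{ if }w\neq0 .\]
For $w\ne0$, the substitution $c\mapsto c+2nz$ changes $cx^2/2$, $c^2x$ and $J(x)$ by
\[n\,x^2z,\qquad 8P(x,nz)-4n\,x^2z,\qquad P(x,nz).\]
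This adds the relations $n(\beta-4\gamma)=n'(\delta+8\gamma)=0$. The basis $\alpha,\gamma,\beta-4\gamma,\delta+8\gamma$ now gives the stated groups.

\emph{The block $\{x,y\}$.} Let $\alpha,\gamma$ be dual to $x^2y,P(x,y)$. If $w\neq0$, let $\beta$ be dual to $xy^2$. Under $x\mapsto x+kz$ the numbers $x^2y$, $xy^2$ and $P(x,y)$ change by
\[2k\,xyz+k^2yz^2,\qquad k\,y^2z,\qquad k\,xyz+P(y,kz).\]
The resulting relations reduce to $k''\alpha=k'\gamma=0$, together with $k\beta=0$ if $w\ne0$.

For $w\ne0$, the substitution $y\mapsto y+lz$ gives the symmetric relations, and $c\mapsto c+2nz$ gives $n\gamma=0$. For $w=0$, the substitution $y\mapsto y+lz$ gives $l\gamma=0$ and $l\alpha=\binom l2\gamma$. In that case the block is zero if $k$ and $l$ are coprime, and the new relations reduce to $l\alpha=0$ if $k$ divides $l$.

\emph{Blocks with three elements.} The generator is killed by $k$, $l$ and $m$, and there are no other relations.
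\end{proof}

\subsection{The group $(\Z/2^r)^2$}

By Proposition \ref{prop:presentation} there is a natural homomorphism
\[\pi:\Omega_6(H,0)\to H,\qquad \gen a\mapsto a .\]
It plays the role of $p_1/4$ (compare \cite{Zhu00}). Checking on generators shows that $2\pi[X]$ is the image in $H$ of the Poincar\'e dual of the spin class $\frac{p_1}2(X)$.

From now on $\beta$ denotes the Bockstein $H^*(-;\Z/k)\to H^{*+1}(-;\Z)$, or its reduction mod $k$ or mod 2.

\begin{Lem}\label{lem:V}
Let $k\ge2$ be a power of 2. Let $V=(\Z/k)^2$, with coordinate classes $x,y\in H^2(K(V,2);\Z/k)$.
\begin{itemize}
\item[(1)] An element of $\Omega_6(V,0)$ is determined by $\pi$ and its $\Z/k$-valued trilinear form. For $k=2$ the trilinear form suffices.
\item[(2)] Evaluation of $x\,\beta y$ is an isomorphism $\Omega_5(V,0)\to\Z/k$, and $[N_k]$ is a generator.
\end{itemize}
\end{Lem}

\begin{proof}
(1) By the preceding proof, an element is determined by $x^3,y^3,x^2y$ mod $k$ and $J(x),J(y),P(x,y)$ mod $k/2$. Now use the congruences $6J(x)\equiv x^3-x(\pi)$ and $2P(x,y)\equiv x^2y+xy^2$ mod $k$.

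(2) Put $K=K(\Z/k,2)$ and let $\iota$ be its fundamental class. Then $H_3(K)=0$, $H_4(K)=\Z/2k$ and $H_5(K)=\Z/2$ \cite{EM54}. In the Atiyah--Hirzebruch spectral sequence of $K$, the terms of total degree 5 are $E^2_{5,0}$, $E^2_{4,1}$ and $E^2_{3,2}$, each of order 2.

We have $\Sq^1\Sq^2\beta\iota=(\beta\iota)^2\ne0$ \cite{Ser53}. So $\Sq^2\beta\iota$ has no integral lift, and is therefore nonzero on $H_5(K)$. Hence $d^2$ is injective on $E^2_{5,0}$ and maps onto $E^2_{3,2}$. It is injective on $E^2_{4,1}$ because $\Sq^2\iota\ne0$. Thus $\Omega_5^{\Spin}(K)=0$, and $\Omega_5(V,0)=\widetilde\Omega_5^{\Spin}(K\wedge K)$.

For $K\wedge K$ the terms of total degree 5 are $E^2_{5,0}=\Z/k$ and $E^2_{4,1}=\Z/2$. The second comes from $\CP^\infty\wedge\CP^\infty$, where it is hit by $d^2$. So $\Omega_5(V,0)$ has order at most $k$. Finally, $x\,\beta y$ is a unit on $N_k$, since the linking form of $N_k$ is alternating and nonsingular.
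\end{proof}

\section{The mapping torus construction}\label{sec:3}

Now let $H=H_2(M)$ and $w=w_2(M)$. We give $M$ the structure whose class is the identity in $H^2(M;H)=\mathrm{Hom}(H,H)$.

\begin{Lem}\label{lem:product}
Every structure on $M\times S^1$ extending that of $M$ is null-bordant.
\end{Lem}

\begin{proof}
Since $H^2(M\times S^1;H)=H^2(M;H)$, all such structures have the same class. One of them extends over $M\times D^2$. If $w\ne0$, it is the only one, because $w_*$ is onto on $H^1$.

If $w=0$ there is one more, and it represents $\eta[M]$, where $\eta$ generates $\Omega_1^{\Spin}=\Z/2$. By \cite{Sma62}, $M$ is a connected sum of copies of $S^2\times S^3$ and manifolds $N_k$ with $k$ a prime power. The former bound, so it suffices to show that $\eta[N_k]=0$ in $\Omega_6((\Z/k)^2,0)$. For odd $k$ this holds because the group has odd order.

Let $k$ be even. The trilinear form of $N_k\times S^1$ is zero, since the classes come from $N_k$. Every element of $\SL_2(\Z/k)$ is induced by an orientation preserving diffeomorphism of $N_k$. It therefore fixes $[N_k]$, and hence fixes the vector $\pi(\eta[N_k])\in(\Z/k)^2$. So this vector is zero, and Lemma \ref{lem:V}(1) applies.
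\end{proof}

We next recall a formal construction, valid for any pair $(H,w)$. Let $Y$ and $Y'$ be closed 5-manifolds with structures. Call two bordisms $W,W'$ from $Y$ to $Y'$ \emph{equivalent} if $W\cup-W'$ is null-bordant. If the set of equivalence classes is nonempty, then $\Omega_6(H,w)$ acts freely and transitively on it by disjoint union. Under gluing, the classes form a groupoid.

Suppose a group $G$ acts on $(H,w)$ and fixes $[Y]\in\Omega_5(H,w)$. For $h\in G$, write $hY$ for $Y$ with its structure composed with $h$. Let $E_G(Y)$ be the group of pairs $(h,W)$, where $W$ is an equivalence class of bordisms from $Y$ to $hY$, with product
\[(h,W)(h',W')=(hh',\,W\cup hW').\]
It is an extension
\[0\to\Omega_6(H,w)\to E_G(Y)\to G\to1\]
in which $[X]$ maps to $(1,(Y\times I)\sqcup X)$. Conjugation induces the standard action on the kernel. Let $e(Y)\in H^2(G;\Omega_6(H,w))$ be the class of this extension.

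\begin{Lem}\label{lem:formal}\leavevmode
\begin{itemize}
\item[(1)] The class $e(Y)$ depends only on $[Y]$. It is natural in $G$ and for equivariant morphisms of pairs.
\item[(2)] If $hY'=Y'$ for all $h\in G$, then $e(Y\sqcup Y')=e(Y)$.
\item[(3)] If $[Y]=0$, then $e(Y)=0$.
\end{itemize}
\end{Lem}

\begin{proof}
A bordism $Z$ from $Y_1$ to $Y$ gives an equivalence of extensions $(h,W)\mapsto(h,Z\cup W\cup-hZ)$. Naturality follows by composing structures with the morphism. For (2), add $Y'\times I$ to each bordism. For (3), take $Y$ to be empty and use the section $h\mapsto(h,\emptyset)$.
\end{proof}

Part (3) is an abstract form of the twisted double construction in \cite[Section 6]{Jin26}.

Let $f$ be an orientation preserving diffeomorphism of $M$. Let $W_f$ be $M\times I$ with its ends parametrized by $m\mapsto(m,0)$ and $m\mapsto(f(m),1)$. The pullback of the structure of $M$ under $f$ has class $f_*$. So $W_f$ admits a structure making it a bordism from $M$ to $f_*M$. Any two such structures are equivalent by Lemma \ref{lem:product}. Isotopic diffeomorphisms give diffeomorphic bordisms, and $W_f\cup f_*W_{f'}\cong W_{f\circ f'}$. We obtain a homomorphism over $G_M$,
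\[\Psi:\MCG(M)\to E_{G_M}(M),\qquad [f]\mapsto(f_*,W_f).\]
Let $\rho:\I(M)\to\Omega_6(H,w)$ be its restriction. Gluing the two ends and applying Lemma \ref{lem:product} again, we see that $\rho(f)$ is the bordism class of the mapping torus of $f$.

Put $M^\circ=M\setminus\mathring D$.

\begin{Lem}\label{lem:local}
Let $U\subset M$ be $M^\circ$ or an embedded $S^2\times D^3$. Let $f$ be supported in the interior of $U$ and act trivially on $H_2(U)$ and $H_2(M)$. Let $\varphi$ be the diffeomorphism of $\partial(U\times I)$ that equals $f$ on $U\times\{1\}$ and the identity elsewhere. Then $\rho(f)$ is represented by the twisted double $(U\times I)\cup_\varphi-(U\times I)$, with a structure restricting on each half to the one induced from $M$.
\end{Lem}

\begin{proof}
The manifold $\partial(U\times I)$ is simply connected, and its $H_2$ is generated by the two copies of $H_2(U)$. So $\varphi$ preserves its structure up to homotopy. Cutting $U\times[\frac13,\frac23]$ out of $M\times I$ and regluing it by $\varphi$ produces $W_f$. This operation changes the equivalence class by the twisted double.
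\end{proof}

\section{Torelli groups of simply connected 5-manifolds}\label{sec:4}

We use the following case of Kreck's stable classification \cite[Theorem 2]{Kre99}.

\begin{Thm}[Kreck]\label{thm:kreck}
Let $C_0,C_1$ be compact 6-manifolds with equal Euler characteristics and with 3-connected structure maps to $B(H,w)$. Let $\varphi:\partial C_0\to\partial C_1$ be a diffeomorphism compatible with the structures, such that $C_0\cup_\varphi-C_1$ is null-bordant. Then for some $r$ the map $\varphi$ extends to a diffeomorphism $C_0\#r(S^3\times S^3)\to C_1\#r(S^3\times S^3)$.
\end{Thm}

For spin manifolds the next proposition should be compared with \cite[Lemma 2.1]{Jin26}.

\begin{Prop}\label{prop:inj}
The composition $\I(M,D)\to\I(M)\xrightarrow{\rho}\Omega_6(H,w)$ is injective.
\end{Prop}

\begin{proof}
Let $f$ be the identity near $D$, with $f_*=\id$ and $\rho(f)=0$. Put $C=M^\circ\times I$ and define $\varphi:\partial C\to\partial C$ as in Lemma \ref{lem:local}. By that lemma and Theorem \ref{thm:kreck}, $\varphi$ extends to a diffeomorphism $\Phi$ of $Z=C\#r(S^3\times S^3)$.

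Let $Z_0\subset Z$ be the punctured copy of $\#r(S^3\times S^3)$. Then $H_3(Z)=H_3(C)\oplus H_3(Z_0)$, and the first summand is the radical of the intersection form. Surgery on the standard framed spheres $S_i=S^3\times\{*\}$ turns $Z$ into $C$. Let $C'$ be the result of surgery on the framed spheres $\Phi(S_i)$. Then $\Phi$ induces a diffeomorphism $C\to C'$ extending $\varphi$.

The classes of the $\Phi(S_i)$ project to a basis of a Lagrangian summand of $H_3(Z_0)$. Choose the dual basis of a complementary Lagrangian. By the Whitney trick it is represented by disjoint embedded spheres $T_j\subset Z_0$. Their normal bundles are trivial, since $\pi_2(\SO(3))=0$. Surgery on them makes $Z_0$ contractible. The result is diffeomorphic to $D^6$ relative to the boundary, because $\Theta_6=0$ \cite{KM63}. So surgery on the $T_j$ turns $Z$ into $C$, relative to the boundary.

The traces of the surgeries on the $\Phi(S_i)$ and on the $T_j$ together form a simply connected cobordism from $C'$ to $C$, relative to the boundary. It has $r$ handles of index 3 and $r$ of index 4, with incidence matrix $\Phi(S_i)\cdot T_j=\delta_{ij}$. It is therefore an $h$-cobordism, and $C'\cong C$ relative to the boundary.

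Thus $\varphi$ extends over $M^\circ\times I$. This says that $f|_{M^\circ}$ is pseudoisotopic to the identity relative to the boundary. For simply connected manifolds of dimension at least 5, pseudoisotopy implies isotopy \cite{Cer70}. Hence $f$ is trivial in $\I(M,D)$.
\end{proof}

The next argument splits off copies of $S^3\times S^3$ as in \cite{Wal66}.

\begin{Prop}\label{prop:surj}
The homomorphism $\rho$ is surjective.
\end{Prop}

\begin{proof}
Let $W$ be any bordism from $M$ to $M$, with ends $M_0$ and $M_1$. After surgery in the interior, $W$ is simply connected and its class is an isomorphism $H_2(W)\to H$. Both inclusions $M_\epsilon\to W$ then induce isomorphisms on $H_2$. By duality $H_i(W,M_\epsilon)=0$ for $i\ne3$. The groups $H_3(W,M_0)$ and $H_3(W,M_1)$ are free and dual to each other under intersection, and both are quotients of $H_3(W)$.

If they are nonzero, there are classes $a,b\in H_3(W)$ with $a\cdot b=1$. These are spherical, as $W$ is simply connected. By the Whitney trick they are represented by embedded spheres meeting transversally in one point. The normal bundles are trivial, so $W=W'\#(S^3\times S^3)$. The structure on the separating 5-sphere extends over $D^6$, and the unique structure on $S^3\times S^3$ bounds. So $W'$ is equivalent to $W$.

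By induction on the rank, $W$ is equivalent to an $h$-cobordism. This is diffeomorphic to $W_f$ for some $f$. Since its class restricts to the identity at both ends, $f_*=\id$. Hence $(1,W)=\Psi(f)$ with $f\in\I(M)$.
\end{proof}

\begin{Thm}\label{thm:model}
The map $\Psi:\MCG(M)\to E_{G_M}(M)$ is an isomorphism. In particular, the class of the extension \eqref{ext} is $e(M)$.
\end{Thm}

\begin{proof}[Proof of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:model}]
The map $\MCG(M,D)\to\MCG(M)$ is onto by the disc theorem. Its kernel lies in $\I(M,D)$, so it is trivial by Proposition \ref{prop:inj}. This proves Theorem \ref{thm:1}(3). Propositions \ref{prop:inj} and \ref{prop:surj} now give part (1). Theorem \ref{thm:model} and part (2) follow, since $\Psi$ is a map of extensions of $G_M$. Theorem \ref{thm:2} follows from Proposition \ref{prop:table}.

For a Dehn twist, the twisted double in Lemma \ref{lem:local} is the linear $S^2$-bundle over $S^4$ whose clutching function generates $\pi_3(\SO(3))$. This is the twistor fibration $\CP^3\to S^4$, whose fibres are lines. So $\rho(\tw_a)=\pm\gen a$, with a sign depending only on $\theta$. Part (4) now follows from Proposition \ref{prop:presentation}.
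\end{proof}

\section{The group extension}\label{sec:5}

If $W_3(M)=0$, then $M$ is a connected sum of manifolds $N_k$ with $k$ a prime power, copies of $S^2\times S^3$, and at most one nontrivial $S^3$-bundle over $S^2$ \cite{Bar65}. We use repeatedly that a connected sum is bordant to the disjoint union of its summands. A summand whose structure factors through a free abelian group bounds, by Lemma \ref{lem:five}.

Let $k\geq2$ be a power of 2 and let $V=(\Z/k)^2$. Consider the pair $(V\oplus\Z,w)$ with coordinates $x,y,c$, where $w=c\bmod2$. By the proof of Proposition \ref{prop:table}, the group $\Omega_6(V\oplus\Z,w)$ has the following independent coordinates:
\begin{equation}\label{spinc}
\begin{gathered}
c^3/2,\ J_0\in\Z;\qquad J(x),\ J(y),\ P(x,y)\in\Z/k';\\
x^3,\ y^3,\ x^2y,\ xy^2,\ cx^2/2,\ cy^2/2,\ c^2x,\ c^2y\in\Z/k .
\end{gathered}
\end{equation}
Let $e_1,e_2$ be the basis of $V$ dual to $x,y$. Let $\tau$ be the transvection with $\tau e_1=e_1$ and $\tau e_2=e_1+e_2$. It has order $k$, and $\tau^*x=x+y$, $\tau^*y=y$. Since $P(x,y)$ is integral, we have the following congruences mod 2:
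\begin{equation}\label{norm2}
\begin{gathered}
(1+\tau^*)\,x^3\equiv x^2y+xy^2+y^3,\qquad (1+\tau^*)\,x^2y\equiv y^3,\\
(1+\tau^*)\,\tfrac{cx^2}2\equiv x^2y+xy^2+\tfrac{cy^2}2 .
\end{gathered}
\end{equation}

\subsection{Splitting the group extension}

\begin{Prop}\label{prop:split}
In cases (a) and (b) of Theorem \ref{thm:3}, the extension \eqref{ext} splits.
\end{Prop}

\begin{proof}
Let $\overline H$ be the quotient of $H$ by its odd torsion, and let $\overline M$ be $M$ with the induced $B(\overline H,w)$-structure. By Proposition \ref{prop:table}, the map $\Omega_6(H,w)\to\Omega_6(\overline H,w)$ is onto and its kernel $\Omega'$ is finite of odd order.

The central element $-1\in G_M$ acts on $\Omega_6(H,w)$ by $-1$, by Lemma \ref{lem:WJ} and Proposition \ref{prop:coeq}. So $H^*(G_M;\Omega')$ is annihilated by 2, and hence is zero. It therefore suffices to show that $e(\overline M)=0$. In case (a) the group $\overline H$ is free, so $\overline M$ bounds and Lemma \ref{lem:formal}(3) applies.

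In case (b) we have $\overline H=V\oplus\Z$ with $k=2$. The subgroup $V$ is invariant, and $[\overline M]$ is the image of $[N_2]\in\Omega_5(V,0)$. Let $U\subset\Omega_6(\overline H,w)$ be the subgroup on which the coordinates $c^3/2$, $J_0$, $c^2x$ and $c^2y$ vanish. It contains the image of $\Omega_6(V,0)$. It is an $\F_2$-vector space with coordinates
\[x^3,\quad y^3,\quad x^2y,\quad xy^2,\quad cx^2/2,\quad cy^2/2 .\]

The automorphism group of $\overline H$ is generated by $\SL_2(\F_2)$ and the substitutions $c\mapsto-c$, $x\mapsto x+c$ and $y\mapsto y+c$. The group $\SL_2(\F_2)$ preserves $U$. The three substitutions fix $U$ pointwise, because $cx^2$ and $cy^2$ are even. So $e(\overline M)$ comes from $H^2(\SL_2(\F_2);U)$.

By \eqref{norm2}, the operator $1+\tau$ has rank 3 on the 6-dimensional space $U$. Thus $U$ is a free module over the Sylow 2-subgroup generated by $\tau$, and $H^2(\SL_2(\F_2);U)=0$.
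\end{proof}

\subsection{Lifting a transvection}

We recall the Kervaire form of a closed stably framed 6-manifold $X$ \cite{Bro69,Bro72}. The reduced stable homotopy group $\pi_6^s(K(\Z/2,3))$ is $\Z/2$. The function $q:H^3(X;\Z/2)\to\Z/2$ that sends $z$ to the reduced framed bordism class of $(X,z)$ satisfies
\[q(z+z')=q(z)+q(z')+\gen{z\cup z',[X]} .\]

\begin{Lem}\label{lem:power}
Let $k\ge2$ be a power of 2. For a suitable basis $e_1,e_2$ of $V=H_2(N_k)$, the transvection $\tau$ has a lift $g\in\MCG(N_k)$ such that $\omega=\rho(g^k)$ is given by
\[\omega=\begin{cases}\gen{e_1},&k=2;\\[2pt] \frac k4\bigl(\gen{2e_1}-8\gen{e_1}\bigr),&k\ge4.\end{cases}\]
\end{Lem}

\begin{proof}
Let $L$ be a 3-dimensional lens space with fundamental group $\Z/k$, and let $u$ generate $H^1(L;\Z/k)$. Identify $V$ with $H_1(T^2;\Z/k)$, and let $\iota\in H^1(T^2;V)$ be the tautological class. Choose a spin structure on $L$ and take the translation invariant one on $T^2$. Give $Y=L\times T^2$ the product spin structure and the map
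\[L\times T^2\xrightarrow{u\wedge\iota}K(\Z/k,1)\wedge K(V,1)\to K(V,2),\]
in which the last arrow is natural in $V$. The number $x\,\beta y$ of $Y$ is $\pm\gen{u\,\beta u,[L]}$, which is a unit. By Lemma \ref{lem:V}(2) we can choose the basis of $H_2(N_k)$ so that $[N_k]=[Y]$. By Theorem \ref{thm:model} and Lemma \ref{lem:formal}(1), it suffices to construct $g$ in $E_{\gen\tau}(Y)$.

The linear diffeomorphism $t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ of $T^2$ preserves the spin structure, and $\iota\circ t\simeq\tau\circ\iota$. So the product of $L$ with the mapping cylinder of $t$ defines a lift $g$ of $\tau$. For either spin structure on the circle, $Y\times S^1$ is bordant to $N_k\times S^1$ and hence bounds. Therefore $\omega=g^k$ is represented by
\[X=L\times Q,\qquad x=u\times a,\quad y=u\times b .\]
Here $Q$ is the mapping torus of $t^k$, and $a,b\in H^1(Q;\Z/k)$ restrict on the fibre to the coordinates of $\iota$. The torsion subgroup of $H_1(Q)$ is $\Z/k$, generated by $e_1$. It follows that $\beta b=0$ and that $\gen{a\,\beta a,[Q]}$ is a unit.

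For $k=2$ we have $u^3\ne0$, $a^3=a\,\beta a\ne0$, $a^2b=a\,\beta b=0$ and $b^2=0$. So $X$ has the trilinear form of $\gen{e_1}$, and $\omega=\gen{e_1}$ by Lemma \ref{lem:V}(1).

Now let $k\ge4$. By graded commutativity, $u^3$ and all triple products of $a$ and $b$ are multiples of $k/2$. So the trilinear form of $X$ vanishes mod $k$. The spin structure of $X$ is induced by framings of $L$ and $Q$, so $2\pi(\omega)=0$. Also $\tau$ fixes $\omega$, because $g$ commutes with $g^k$. Hence $\pi(\omega)$ is $0$ or $\frac k2e_1$. By Lemma \ref{lem:V}(1), $\omega$ is either zero or the element in the statement.

Suppose $\omega=0$, and put $K=K(\Z/k,2)$. Let $\mathbb E$ be the cofibre of the unit map from the sphere spectrum to $M\Spin$. It is 3-connected with $\pi_4(\mathbb E)=\Z$. The reduced framed bordism class $[X,x]\in\pi_6^s(K)$ vanishes in spin bordism, so it comes from the finite group $\pi_7(\mathbb E\wedge K)$. The Bockstein $K\to K(\Z,3)$ maps this finite group to $\pi_7(\mathbb E\wedge K(\Z,3))\cong\Z$, and hence to zero. So $[X,\beta x]=0$ in $\pi_6^s(K(\Z,3))$. In particular $q(\beta x)=0$.

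On the other hand, $\beta x\equiv\beta u\times a+u\times\beta a\pmod 2$. The Freudenthal theorem gives $\pi_3^s(\CP^\infty)=0$, so the reduced framed bordism classes of $(L,\beta u)$ and $(Q,\beta a)$ vanish. Cross products factor through smash products, so $q(\beta u\times a)=q(u\times\beta a)=0$. Therefore
\[q(\beta x)=\gen{u\,\beta u,[L]}\,\gen{a\,\beta a,[Q]}=1\in\Z/2 .\]
This contradiction shows that $\omega\ne0$.
\end{proof}

\subsection{Extensions that do not split}

\begin{Prop}\label{prop:four}
Suppose that $W_3(M)=0$ and $M=N_k\#M'$, where $k\ge4$ is a power of 2. Then \eqref{ext} does not split.
\end{Prop}

\begin{proof}
Extend $\tau$ by the identity on $H_2(M')$. Projection to $V$ and an integral lift of $w$ define a $\tau$-equivariant morphism $(H,w)\to(V\oplus\Z,w)$. It sends $[M]$ to $[N_k]$. If \eqref{ext} splits, then by Lemma \ref{lem:formal} there is an $\alpha\in\Omega_6(V\oplus\Z,w)$ with $(\alpha g)^k=1$. This means
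\begin{equation}\label{normeq}
(1+\tau+\dots+\tau^{k-1})\,\alpha+\omega=0 .
\end{equation}
By \eqref{spinc}, $\lambda=2J(x)+x^2y$ is a well-defined homomorphism to $\Z/k$. From \eqref{identities} we get
\begin{align*}
\sum_{i=0}^{k-1}J(x+iy)&=kJ(x)+\tbinom k2\bigl(J(y)+P(x,y)\bigr)+\tbinom k3\bigl(\tfrac{cy^2}2+xy^2\bigr)+\tbinom{k+1}4y^3,\\
\sum_{i=0}^{k-1}(x+iy)^2y&=k\,x^2y+2\tbinom k2xy^2+\tfrac{(k-1)k(2k-1)}6\,y^3 .
\end{align*}
Modulo $k$, twice the first sum equals $\frac k2y^3$, and so does the second sum. Hence $\lambda$ vanishes on the first term of \eqref{normeq}.

The expression for $\omega$, read in the free group, has zero trilinear form and $px=-6k$. So $J(x)=k/4$ and $\lambda(\omega)=k/2\neq0$. This contradicts \eqref{normeq}.
\end{proof}

\begin{Prop}\label{prop:two}
Suppose that $W_3(M)=0$ and $M=N_2\#M'$. If $M$ is spin, or if $H$ has rank at least 2, then \eqref{ext} does not split.
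\end{Prop}

\begin{proof}
As above, a splitting gives an element $\alpha$ with $(1+\tau)\alpha+\gen{e_1}=0$. Apply the homomorphism $x^3+x^2y+cx^2/2$, with values in $\Z/2$. It takes the value 1 on $\gen{e_1}$, so \eqref{norm2} gives
\begin{equation}\label{odd}
\tfrac{cy^2}2(\alpha)\equiv1\pmod2 .
\end{equation}
If $M$ is spin, we can take $\alpha$ to come from $\Omega_6(V,0)$, where $c=0$. This is a contradiction.

Otherwise write $H=V\oplus\Z^2\oplus H''$, with coordinates $c,s$ on $\Z^2$ and $w=c\bmod2$. Let $\sigma\in G_M$ be the identity on $V\oplus H''$, with $\sigma^*c=c$ and $\sigma^*s=s+c$. It commutes with $\tau$. The projection to $V\oplus\Z^2$ is equivariant and sends $[M]$ to $[N_2]$. Since $\sigma$ fixes $V$, the lift $\tilde\sigma=(\sigma,N_2\times I)$ commutes with $g$.

A splitting gives commuting lifts $\alpha g$ and $\gamma\tilde\sigma$, where $\alpha,\gamma\in\Omega_6(V\oplus\Z^2,w)$ and $\alpha$ satisfies \eqref{odd}. That they commute means
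\[(\sigma-1)\alpha=(\tau-1)\gamma .\]
By the proof of Proposition \ref{prop:table}, the number $y^2s$ is well defined mod 4. It is fixed by $\tau^*$, while $(\sigma^*-1)y^2s=cy^2$. Hence $cy^2(\alpha)\equiv0\pmod4$, which contradicts \eqref{odd}.
\end{proof}

The last case needs no assumption on $W_3$. It rests on the well-known fact that the unipotent subgroup of $\SL_2(\F_4)$ does not lift to characteristic 4. We include the short argument.

\begin{Prop}\label{prop:twice}
If $M=N_2\#N_2\#M'$, then \eqref{ext} does not split.
\end{Prop}

\begin{proof}
Identify $H_2(N_2\#N_2)$ with $\F_4^2$ so that the linking form is $\mathrm{Tr}_{\F_4/\F_2}\circ\det$. The matrices $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$, $a\in\F_4$, extended by the identity on $H_2(M')$, form a subgroup $G\cong(\Z/2)^2$ of $G_M$.

Let $M^+$ be the connected sum of $N_2\#N_2$ with the Wu manifold. Then $H^+=H_2(M^+)=\F_4^2\oplus\Z/2$, and $w_2(M^+)$ is the second projection. Projection to $\F_4^2$ and $w$ define a $G$-equivariant morphism of pairs $H\to H^+$. Over $H^+$, the structures on $M'$ and on the Wu manifold factor through the summand $\Z/2$, which $G$ fixes. By Lemma \ref{lem:formal}, the restriction of $e(M)$ to $G$ maps to that of $e(M^+)$. So if \eqref{ext} splits, then $G$ lifts to $\MCG(M^+)$.

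In that case $G$ acts on the group $A$ of stable homotopy classes of maps $S^2\cup_2e^3\to M^+$. The punctured manifold $M^+$ is homotopy equivalent to a wedge of five copies of $S^2\cup_2e^3$. The stable endomorphism ring of $S^2\cup_2e^3$ is $\Z/4$. Hence $A\cong(\Z/4)^5$, and $A/2A\cong H^+$ as $G$-modules.

Tensor with $\Lambda=(\Z/4)[\zeta]/(\zeta^2+\zeta+1)$. The reduction $H^+\otimes\F_4$ has the tautological representation $\F_4^2$ as a direct summand. Lift a basis adapted to this decomposition. The off-diagonal blocks are then divisible by 2, so their products vanish. The diagonal block is therefore a homomorphism $G\to\mathrm{GL}_2(\Lambda)$ lifting the tautological representation.

Each of the three nontrivial elements maps to an involution that is not scalar mod 2. By the Cayley--Hamilton theorem, each has determinant $-1$. But their product is the identity, and $-1\ne1$ in $\Lambda$.
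\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Proposition \ref{prop:split} gives one direction. Conversely, suppose that \eqref{ext} splits and that $H$ has 2-torsion. By Propositions \ref{prop:four} and \ref{prop:twice}, the 2-primary torsion of $H$ is $(\Z/2)^2$. By Proposition \ref{prop:two}, $M$ is not spin and $H$ has rank at most 1. Since $w\neq0$ vanishes on torsion, the rank is exactly 1. This is case (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Each summand $\Z/k_i$ contributes a nonzero term in Theorem \ref{thm:2}. By \cite{Bar65}, the manifolds with no such summand are $S^5$, the Wu manifold ($n=1$) and the nontrivial $S^3$-bundle over $S^2$ ($n=0$). For the first two, both $\I(M)$ and $G_M$ are trivial. For the third, $\I(M)=\Z^2$, the group $G_M=\{\pm1\}$ acts by $\pm1$, and the extension splits. This proves (1) and (2).

By Theorems \ref{thm:1} and \ref{thm:2}, $\I(N_2)\cong\F_2^3$ has as a basis the three twists $\tw_a$ with $a\ne0$, and $\SL_2(\F_2)$ permutes them. Shapiro's lemma gives $H^2(\SL_2(\F_2);\F_2^3)\cong H^2(\Z/2;\F_2)=\Z/2$. So there is exactly one non-split extension, and it is $\MCG(N_2)$ by Theorem \ref{thm:3}.

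The kernel of $\SL_2(\Z/4)\to\SL_2(\F_2)$ is the same permutation module, with basis the three nonzero nilpotent matrices over $\F_2$. This extension does not split, because an involution lifting a transvection has determinant $-1$. This proves (3).
\end{proof}

\end{document}
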